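\documentclass[aps,prd,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Convergent covariant path integral for chiral p-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariant path integral of Devecchi and Henneaux for chiral p-forms involves infinitely many fields and leads to divergent series. Their action is embedded in a family of covariant actions with one coupling for each p-form of the tower, and the necessary and sufficient condition for the path integral to have a unique limit is found. The condition holds once an arbitrarily small local, gauge invariant term is added to the original action. It also holds for actions whose kinetic terms are all positive. For every even p and every closed oriented Riemannian manifold, the limit describes exactly one chiral p-form, fluxes included. The sum of the stress tensors of all the fields converges and gives the gravitational anomaly without any summation prescription.
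\end{abstract}

\pacs{11.10.Ef, 11.15.-q, 04.62.+v}
\maketitle

\section{Introduction}

Gauge fields with self-dual field strength occur in type IIB supergravity, on the M-theory five-brane and on the world-sheet of the heterotic string. They resist a conventional covariant Lagrangian description \cite{MS}. Their gravitational anomaly was found without an action \cite{AGW}, and the actions of \cite{FJ,HT} single out a time direction.

McClain, Wu and Yu \cite{MWY} restored manifest covariance for the chiral boson by means of an infinite tower of auxiliary fields (see also \cite{Wot}). Devecchi and Henneaux \cite{DH} obtained the corresponding path integral for chiral p-forms in flat space, with explicit formulas for $p=2$. That path integral is formal. The partition function is an infinite product whose value depends on how the factors are grouped. The gravitational anomaly comes out as $2(1-1+1-\dots)$ times the expected value, and the rule that assigns $1/2$ to the series was left unjustified in \cite{DH}, where the need for a more covariant regularization was also noted. Bengtsson and Kleppe \cite{BK} made the classical theory precise and posed the definition of the quantum theory as an open question. A further difficulty arises on a general manifold, where the partition function must contain a theta function that depends on a discrete choice \cite{W5}. No such choice appears in the tower.

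Later work has mostly gone in other directions. The actions of \cite{PST,Mk} have finitely many fields and lead to the right anomaly \cite{Le}, but they contain an auxiliary scalar whose gauge fixing selects a direction in space-time. The action of Sen \cite{Sen}, extended to general manifolds by Hull \cite{Hull}, is quadratic, and has been used to compute partition functions \cite{ALOP} and, in a modified form, anomalies \cite{CMR}. It requires a second metric and propagates a second, decoupled chiral field of negative energy. One may also extract the chiral theory from a non-chiral one by holomorphic factorization \cite{W5,Mon}, or realize it on the boundary of a manifold of one more dimension \cite{BM,HTY}.

The aim of this paper is to construct a covariant path integral for a single chiral p-form that converges. We introduce a family of towers labelled by real couplings $\kappa_0,\kappa_1,\dots$, in which the action of \cite{DH} is the point $\kappa_n=(-1)^n$. We prove that the correlation functions have a limit, independent of the boundary value used to cut off the tower, if and only if
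\begin{equation}
\prod_{m=n}^{\infty}\frac{\kappa_m-1}{\kappa_m+1}=0\qquad\text{for every } n\ge 0 .
\label{crit}
\end{equation}
The limit is then one chiral p-form, with its theta function, and the total stress tensor is a convergent series whose sum does not depend on the couplings. The condition holds for $\kappa_n=(-1)^n+\epsilon$ with any $\epsilon>0$, which answers the questions of \cite{DH,BK}. It also holds for $\kappa_n=1$, so that the alternating signs can be dispensed with altogether. We know of no earlier path integral in $2p+2$ dimensions that is local, covariant after gauge fixing and convergent, and that has neither a second metric nor extra propagating fields.

Several ingredients are borrowed. The building block of the tower is the gauged p-form of Witten \cite{W5}, coupled to two gauge fields as in his treatment of the WZW model \cite{WWZW}. It is known that the tower of \cite{MWY} can be read as a discretized Chern-Simons theory on a half-space; see Berkovits and Hull \cite{BH} and references therein. Our couplings play the part of the Maxwell term of \cite{BM,HTY}, and of the Wiener regulator of \cite{DK}. Sending the unwanted chirality to the far end of a chain is the mechanism of domain wall fermions \cite{DW} and of coupled quantum wires \cite{KML}. The theta function, the modulus of the partition function and the anomaly polynomial are themselves known \cite{W5,Mon,AGW}. What is new is the exact solution of the family, the criterion (\ref{crit}), and the proof that the tower produces these quantities.

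The plan is as follows. We first review the path integral for one gauged p-form. We next define the family of actions, solve the master equation for all even $p$ and fix the gauge. We then evaluate the path integral and establish (\ref{crit}). After that we compute the response to a change of metric. The last section lists what remains open.

\section{Path integral for one gauged p-form}

\subsection{Classical analysis}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $2p+2$, with $p$ even. On $(p+1)$-forms the Hodge star, which we write $J$, obeys $J^2=-1$. We set
\begin{equation}
(u,v)=\int u\wedge *v,\qquad \omega(u,v)=\int u\wedge v=(Ju,v),\qquad u^2=(u,u),
\end{equation}
and extend these bilinearly to complex forms. The pairing $\omega$ is antisymmetric and independent of the metric. The chiral components $u^\pm=\Pi_\pm u$, where $\Pi_\pm=\frac12(1\pm iJ)$, satisfy
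\begin{equation}
(u^\pm,v^\pm)=0,\qquad (u,v)\pm i\omega(u,v)=2(u^\pm,v^\mp).
\label{pm}
\end{equation}
The projectors on exact, coexact and harmonic forms are denoted by $P$, $P'$ and $P_0$. One has $JP=P'J$, so that $\omega$ pairs exact forms with coexact ones and harmonic forms with harmonic ones.

Our p-forms $A$ are $U(1)$ gauge fields. The field strength is $F=da+f$, where $f$ lies in the lattice $\Gamma$ of harmonic forms with integer periods. By Poincar\'e duality, $\omega$ is unimodular on $\Gamma$. Following \cite{W5}, we choose a function $\sigma:\Gamma\to\{\pm1\}$ such that
\begin{equation}
\sigma(f+f')=\sigma(f)\sigma(f')(-1)^{\omega(f,f')},
\label{sigma}
\end{equation}
and write $\sigma(F)=\sigma(f)$. Its values on a basis of $\Gamma$ are arbitrary. For $p=0$ this is the choice of a spin structure.

The p-form is coupled to two real $(p+1)$-forms $C$ and $B$ through the Euclidean action
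\begin{equation}
I_\kappa(C,F,B)=\frac{\pi\kappa}{2}\,G^2+i\pi\,\Phi(C,F,B),
\label{link}
\end{equation}
where
\begin{equation}
G=C+F-B,\qquad \Phi(C,F,B)=\omega(C,B)+\omega(F,C+B).
\end{equation}
There are two shifts that leave $G$ unchanged. They act on $\Phi$ as
\begin{subequations}\label{shift}
\begin{align}
\Phi(C+U,F-U,B)&=\Phi(C,F,B)+\omega(C+F,U),\label{shifta}\\
\Phi(C,F+U,B+U)&=\Phi(C,F,B)+\omega(F-B,U).
\end{align}
\end{subequations}

\subsection{Path integral}

Path integrals are defined throughout by expanding in eigenforms of the Laplacian $\Delta$, which commutes with $d$ and $J$. Different eigenspaces decouple, so a normalized generating functional is a product of finite-dimensional ones. The products written below converge for smooth sources. Flat connections, torsion classes and the usual p-form ghosts give source independent factors, which cancel in averages.

Let $\kappa>0$, and let $\langle\cdot\rangle_\kappa$ be the average over $A$ with weight $\sigma(F)e^{-I_\kappa}$. Call $x,y,z$ the exact, coexact and harmonic parts of $C$, and $x',y',z'$ those of $B$. With $v=da+x-x'$ as integration variable, one has
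\begin{equation}
I_\kappa(C,F,B)=I_\kappa(z,f,z')+\frac{\pi\kappa}{2}\left[v^2+(y-y')^2\right]
+i\pi\left[\omega(v,y+y')-\omega(x,y)+\omega(x',y')\right].
\end{equation}
Thus $v$ is Gaussian, with mean $iJ(y+y')/\kappa$ and covariance $P/\pi\kappa$. It follows that
\begin{equation}
\langle e^{(j,G)}\rangle_\kappa=
\exp\left[\frac{(j,Pj)}{2\pi\kappa}+\Big(j,\;y-y'+\frac{i}{\kappa}J(y+y')\Big)\right]
\frac{R_\kappa[j]}{R_\kappa[0]},
\label{one}
\end{equation}
with
\begin{equation}
R_\kappa[j]=\sum_{f\in\Gamma}\sigma(f)\exp\left[-I_\kappa(z,f,z')+(j,z+f-z')\right].
\label{R}
\end{equation}
This series converges locally uniformly in $\kappa>0$ and in the complex source $j$.

The value $\kappa=1$ is special. On functions of $z$, define $\nabla_u=\partial_u+i\pi\omega(u,z)$ for harmonic $u$, and consider the conditions
\begin{equation}
\vartheta(z+f)=\sigma(f)\,e^{i\pi\omega(f,z)}\,\vartheta(z)\quad (f\in\Gamma),\qquad
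\nabla_{u^+}\vartheta=0 .
\label{theta}
\end{equation}
They say that $e^{\pi z^2/2}\vartheta$ is an entire function of $z^-$, and is a theta function for the principal polarization $\omega$ and the semicharacter $\sigma$. Such functions form a space of dimension one (\cite{BL}, chapter 3). We normalize $\vartheta$ to unit $L^2$ norm on the torus of harmonic forms modulo $\Gamma$, which has unit volume.

We claim that $R(z,z')\equiv R_1[0]$ factorizes,
\begin{equation}
R(z,z')=\vartheta(z)\,\overline{\vartheta(z')}.
\label{fact}
\end{equation}
Indeed, as a function of $z$, it obeys the first condition (\ref{theta}) because of (\ref{sigma}) and (\ref{shifta}). It obeys the second because (\ref{pm}) gives, with $G=z+f-z'$,
\begin{equation}
\nabla_u\,e^{-I_1(z,f,z')}=-2\pi\,(u^-,G^+)\,e^{-I_1(z,f,z')}.
\label{insert}
\end{equation}
The kernel $R$ is Hermitian, since $\Phi(z',-f,z)=-\Phi(z,f,z')$. Hence (\ref{fact}) holds up to a constant factor, equal to the integral of $R(z,z)$ over the torus. As $\Phi(z,f,z)=2\omega(f,z)$, only $f=0$ contributes to that integral, and the constant is one.

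Equation (\ref{pm}) also gives $I_1(z+u^-,f,z')=I_1(z,f,z')+2\pi(u^-,G)-\pi(u^-,z)$. A source $j^-$ in (\ref{R}) can therefore be absorbed in a shift of $z$. If $\vartheta(z)$ and $\vartheta(z')$ do not vanish, one gets from (\ref{one}) and (\ref{fact})
\begin{equation}
{\cal Z}[j]\equiv\langle e^{(j^-,G)}\rangle_1=
\exp\left[\frac{(j^-,Pj^-)}{2\pi}+2(j^-,y)+\frac12(j^-,z)\right]
\frac{\vartheta(z-P_0j^-/2\pi)}{\vartheta(z)}.
\label{Z}
\end{equation}
The form $B$ has dropped out. This is the generating functional of one chiral p-form in the background $C$ \cite{W5}. We write $H=H^+$ for the field whose correlation functions it generates. At this stage the other chirality is still present in the theory. We have merely given it no source.

\section{A family of covariant actions}

Take p-forms $A_n$ ($n\ge0$) and real $(p+1)$-forms $C_n$ ($n\ge1$), and let $C_0=C$ be a fixed background. We call $n$ the level. The action is
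\begin{equation}
S=\sum_{n\ge0}I_{\kappa_n}(C_n,F_n,C_{n+1})
=\sum_{n\ge0}\left[\frac{\pi\kappa_n}{2}\,G_n^2+i\pi\,\Phi(C_n,F_n,C_{n+1})\right],
\label{S}
\end{equation}
where $G_n=C_n+F_n-C_{n+1}$. The weight in the path integral is $e^{-S}\prod_n\sigma(F_n)$.

For each $n\ge1$ there is a gauge symmetry
\begin{equation}
A_{n-1}\to A_{n-1}+u_n,\qquad A_n\to A_n-u_n,\qquad C_n\to C_n+U_n,
\label{gauge}
\end{equation}
where $u_n$ is any $U(1)$ p-form gauge field and $U_n$ is its field strength. To verify this, note that all the $G_m$ are invariant. By (\ref{shift}), the action changes by $i\pi\omega(F_{n-1}+F_n,U_n)$. This vanishes when $U_n$ is exact. In general it produces a sign, which is cancelled by the change of $\sigma(F_{n-1})\sigma(F_n)$. The discrete choice of \cite{W5} thus enters the tower through invariance under large gauge transformations. Note that (\ref{gauge}) involves neither the metric nor the couplings.

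The observables are the gauge invariant functions of finitely many levels. By using $u_1,u_2,\dots$ in turn, one can set any finite number of the fields $A_0,A_1,\dots$ to zero. The field $C_n$ then coincides with the invariant
\begin{equation}
\hat C_n=C-\sum_{m<n}G_m .
\label{Chat}
\end{equation}
Every observable is therefore a function of the $G_n$.

We now check that the original tower belongs to the family. Put $\kappa_n=(-1)^n$ and $C=0$. The terms in $C_n^2$ cancel between neighbouring levels. By (\ref{pm}), the remaining terms involve $C_n$ only through $\Lambda_n$, where $\Lambda_n=C_n^+$ for odd $n$ and $\Lambda_n=C_n^-$ for even $n$. One finds
\begin{equation}
S_{\rm DH}=\pi\sum_{n\ge0}(-1)^n\left[\tfrac12F_n^2-2(\Lambda_{n+1},F_n+F_{n+1})+2(\Lambda_{n+1},\Lambda_{n+2})\right].
\label{SDH}
\end{equation}
Up to normalization and a change of sign of the odd level fields, this is the Euclidean version of the action of \cite{MWY,DH} with the momenta eliminated, as displayed in Eq.~(27) of \cite{BK}.

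The choice $\kappa_n=(-1)^n+\epsilon$ gives
\begin{equation}
S_\epsilon=S_{\rm DH}+\frac{\pi\epsilon}{2}\sum_{n\ge0}G_n^2 .
\label{Seps}
\end{equation}
The added term is local, covariant, gauge invariant and positive. It contains the halves of the $C_n$ that are absent from (\ref{SDH}). They enter without derivatives.

\section{Master equation and gauge fixing}

The infinite tower will be defined as a limit. We keep the terms $0\le n<N$ of (\ref{S}) and give the last field a fixed smooth value, $C_N=B$. The gauge parameters are then $u_1,\dots,u_{N-1}$, together with those of the ordinary p-form symmetries.

The symmetries are reducible, but the ghost system can be written at once for all $p$. Introduce $r$-forms $A_n^{[r]}$ of ghost number $p-r$ ($0\le r\le p$) and $C_n^{[r]}$ of ghost number $p+1-r$ ($0\le r\le p+1$), with $A_n^{[p]}=A_n$ and $C_n^{[p+1]}=C_n$. The ghosts of $C_0$ and $C_N$ are zero, as are forms of negative degree. With the convention $sd=ds$, the BRST differential is
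\begin{equation}
sC_n^{[r]}=dC_n^{[r-1]},\qquad
sA_n^{[r]}=C_{n+1}^{[r]}-C_n^{[r]}-dA_n^{[r-1]} .
\end{equation}
It is linear, its square vanishes off shell, and $sS=0$. The minimal solution of the master equation \cite{BV} is accordingly $S+\sum_\phi\int\phi^*\,s\phi$, the sum running over all the above fields.

We impose the algebraic conditions
\begin{equation}
A_n^{[r]}=0\qquad(1\le n<N,\quad 0\le r\le p).
\label{gf}
\end{equation}
The corresponding antighosts enforce $C_{n+1}^{[r]}=C_n^{[r]}$ in the same range. Since $C_N^{[r]}=0$, this is a triangular system with unit determinant, and it sets all the ghosts of the $C_n$ to zero. What is left is the ghost system of the single p-form $A_0$, for which we take the usual Lorenz gauge. All these conditions are generally covariant.

The integration variables are now $F\equiv F_0$ and $C_1,\dots,C_{N-1}$. In the gauge (\ref{gf}) one has
\[
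\sum_n\Phi(C_n,F_n,C_{n+1})=\omega(F,C)+\sum_n\omega(G_n,C_{n+1}),\qquad
C_{n+1}=B+\sum_{m>n}G_m .
\]
With the help of (\ref{pm}), the action becomes
\begin{equation}
S=i\pi\,\Phi(C,F,B)+\pi\sum_{l,m=0}^{N-1}K_{lm}\,(G_l^+,G_m^-),\qquad
K_{lm}=\kappa_l\,\delta_{lm}+\operatorname{sgn}(m-l),
\label{SK}
\end{equation}
where $\operatorname{sgn}0=0$. At fixed $F$, integrating over the $C_n$ is the same as integrating over the $G_n$ subject to
\begin{equation}
\sum_{n<N}G_n=G\equiv C+F-B .
\label{constr}
\end{equation}

If all the $\kappa_n$ are positive, the quadratic part of $\operatorname{Re}S$ is positive definite. The integral over each eigenspace of $\Delta$ and the sum over fluxes then converge absolutely. For other real couplings we integrate over the $C_n$ first, and define this Gaussian integral by completing the square. This is the analytic continuation in the $\kappa_n$, and it is the rule that (\ref{SDH}) requires in any case. The resulting average is denoted by $\langle\cdot\rangle^{(N)}$.

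\section{Convergence of the path integral}

\subsection{The criterion}

For real couplings $\kappa_n\neq-1$, define
\begin{equation}
q_n=\frac{\kappa_n-1}{\kappa_n+1},\qquad
Q_{mn}=\prod_{m\le i<n}q_i,\qquad Q_n=Q_{0n},\qquad c_n=Q_n-Q_{n+1},
\end{equation}
an empty product being one. Note that $q_n\ne1$ and $\kappa_n(1-q_n)=1+q_n$. Define also
\begin{equation}
w_{mn}=\begin{cases}
-\frac12(1-q_m)\,Q_{m+1,n}\,(1-q_n), & m<n,\\[2pt]
\frac12(1-q_n), & m=n,\\[2pt]
0,& m>n .
\end{cases}
\label{w}
\end{equation}
We assume that $|Q_N|<1$ for large $N$. As will be seen, this is the condition for the integral over $A_0$ to converge. It is automatic for positive couplings, and it follows from (\ref{crit}). We also take $C$ and $B$ such that $\vartheta(z)\ne0$ and $\vartheta(z')\neq0$. Our first result is the following.

{\em The correlation functions of the $G_n$ have limits as $N\to\infty$ that do not depend on $B$ if and only if (\ref{crit}) holds. In that case, for any finite set of smooth sources,}
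\begin{equation}
\lim_{N\to\infty}\Big\langle\exp\sum_n(j_n,G_n)\Big\rangle^{(N)}
={\cal Z}\Big[\sum_nc_nj_n\Big]\;
\exp\Big[\frac1\pi\sum_{m,n}w_{mn}\,(j_m^+,j_n^-)\Big].
\label{main}
\end{equation}

We prove this in two steps.

\subsection{Integration over the auxiliary fields}

For $0\le m,n<N$, set
\begin{equation}
a_n=\frac{c_n}{1-Q_N},\qquad
b_n=\frac{Q_{n+1,N}-Q_{nN}}{1-Q_N},\qquad
k_N=\frac{1+Q_N}{1-Q_N},\qquad
W_{mn}=w_{mn}-\tfrac12\,b_mc_n .
\label{abk}
\end{equation}
These quantities satisfy
\begin{subequations}\label{ids}
\begin{gather}
\sum_na_n=\sum_nb_n=1,\qquad \sum_la_lK_{lm}=k_N,\qquad \sum_mK_{lm}b_m=k_N,\label{ida}\\
\sum_mW_{mn}=0,\qquad \sum_mK_{lm}W_{mn}=\delta_{ln}-a_n .\label{idb}
\end{gather}
\end{subequations}

All the sums in (\ref{ida}) telescope. Separating the diagonal term of $K$ from the terms on either side of it, one gets
\begin{align*}
(1-Q_N)\sum_la_lK_{lm}&=(Q_m+Q_{m+1})+(1-Q_m)-(Q_{m+1}-Q_N)=1+Q_N,\\
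(1-Q_N)\sum_mK_{lm}b_m&=(Q_{l+1,N}+Q_{lN})+(1-Q_{l+1,N})-(Q_{lN}-Q_N)=1+Q_N .
\end{align*}
For (\ref{idb}), write the $n$th column of $w$ as $\frac12(1-q_n)\,v$. Here $v_m=Q_{mn}-Q_{m+1,n}$ for $m<n$, $v_n=1$, and $v_m=0$ for $m>n$, so that $\sum_mv_m=Q_n$. For $l>n$ one has $(Kv)_l=-Q_n$. For $l=n$ one has $(Kv)_n=\kappa_n+1-Q_n$. For $l<n$, the last displayed computation with $N$ replaced by $n$ gives $(Kv)_l=1-(1+Q_n)=-Q_n$. Hence
\[
\sum_mw_{mn}=\tfrac12c_n,\qquad (Kw)_{ln}=\delta_{ln}-\tfrac12c_n .
\]
Since $\frac12(1+k_N)c_n=a_n$, (\ref{idb}) follows from (\ref{ida}).

We now solve the constraint (\ref{constr}) by writing
\begin{equation}
G_n=a_nG^++b_nG^-+\xi_n,\qquad \sum_n\xi_n=0 .
\label{split}
\end{equation}
This is a complex translation of the Gaussian integration variables. By (\ref{ida}) there are no cross terms in (\ref{SK}), and
\begin{equation}
S=I_{k_N}(C,F,B)+\pi\sum_{l,m}K_{lm}(\xi_l^+,\xi_m^-).
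\end{equation}
The first term is the action of Sec.~II. Its coupling $k_N$ is positive precisely when $|Q_N|<1$. The second term is non-degenerate. Indeed, by (\ref{idb}) the columns of $W$ have zero sum, and $e^TKW=e^T$ for every vector $e$ with zero sum. With sources present, (\ref{idb}) shows that the stationary point has $\xi_m^-=\pi^{-1}\sum_nW_{mn}j_n^-$. The value of the exponent there is $\sum_m(j_m^+,\xi_m^-)$. We obtain the exact formula
\begin{equation}
\Big\langle\exp\sum_n(j_n,G_n)\Big\rangle^{(N)}
=\langle e^{(j,G)}\rangle_{k_N}\,
\exp\Big[\frac1\pi\sum_{m,n}W_{mn}(j_m^+,j_n^-)\Big],\qquad
j=\sum_n\left(a_nj_n^-+b_nj_n^+\right).
\label{exact}
\end{equation}

\subsection{The limit of infinitely many fields}

Suppose that (\ref{crit}) holds, that is, $Q_{nN}\to0$ for every $n$. At fixed $m$ and $n$, (\ref{abk}) gives
\begin{equation}
k_N\to1,\qquad a_n\to c_n,\qquad b_n\to0,\qquad W_{mn}\to w_{mn}.
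\end{equation}
The right-hand side of (\ref{one}) is continuous in $(\kappa,j)$ at $\kappa=1$, because $R_1[0]\ne0$ by (\ref{fact}). Therefore (\ref{exact}) tends to (\ref{main}). Each correlation function is a finite sum of products of fixed kernels, built from $P$ and $\Pi_\pm$, and of fixed smooth forms. The numerical coefficients converge, so the correlation functions converge as distributions.

Conversely, add to $B$ a real coexact form $\beta\neq0$, so that $\beta^-\ne0$. By (\ref{one}) and (\ref{split}), $\langle G_n^-\rangle^{(N)}$ changes by
\begin{equation}
-b_n\Big(1+\frac1{k_N}\Big)\beta^-=-\frac{2(1-q_n)\,Q_{n+1,N}}{1-Q_N^2}\;\beta^- .
\end{equation}
If the limits exist and are independent of $B$, this tends to zero. Since $q_n\ne1$ and $0<1-Q_N^2\le1$, we get $Q_{n+1,N}\to0$ for all $n\geq 0$, and hence also $Q_{0N}=q_0Q_{1N}\to0$. This is (\ref{crit}), and the proof is complete.

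Formula (\ref{main}) says that in the infinite tower
\begin{equation}
G_n=c_nH+\xi_n .
\label{GH}
\end{equation}
The $\xi_n$ are centred Gaussian fields, independent of $H$. Their only non-zero two-point function is the contact term between $\xi_m^-$ and $\xi_n^+$. At separated points, every $G_n$ is thus a multiple of one and the same chiral field, and $c_0\ne0$. The opposite chirality, whose profile along the tower is $b_n$, has moved off with the cut-off.

The same computation applies in flat space, with rapidly decreasing sources and no harmonic sector. For $C=0$, the field $H$ is then Gaussian with covariance $\Pi_+P\,\Pi_-/\pi$. This is the covariance of the self-dual part of an ordinary p-form field strength. The space of states generated by the local observables is therefore the Fock space of one chiral p-form, with its positive scalar product.

For positive couplings the criterion is very mild. If $\mu_n=\min(\kappa_n,1/\kappa_n)$, then $\mu_n\le1-|q_n|\le2\mu_n$. So (\ref{crit}) is equivalent to
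\begin{equation}
\sum_n\min(\kappa_n,1/\kappa_n)=\infty .
\end{equation}
No tuning is needed, since the special value $k_N\to1$ is produced by the tower itself. For $\kappa_n=1$ all the $q_n$ vanish, and (\ref{main}) is exact as soon as $N-1$ exceeds the levels of all the sources.

\subsection{The original tower}

For the action (\ref{SDH}) the sequence $q_n$ is $0,\infty,0,\infty,\dots$, and the product in (\ref{crit}) is indeterminate. For the regularized action (\ref{Seps}) one has
\begin{equation}
q_{2m}=\frac{\epsilon}{\epsilon+2},\qquad q_{2m+1}=\frac{\epsilon-2}{\epsilon},\qquad
Q_{2m}=\rho^m,\qquad Q_{2m+1}=\frac{\epsilon\,\rho^m}{\epsilon+2},\qquad
\rho=\frac{\epsilon-2}{\epsilon+2}.
\label{Qeps}
\end{equation}
The product of any two consecutive $q_n$ is $\rho$, and $|\rho|<1$. The criterion is therefore met for every $\epsilon>0$, and the convergence is geometric. For $\epsilon>1$ all the couplings are positive.

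The regulator can be removed once $N$ has been sent to infinity. The observables of (\ref{SDH}) are the functions of $\hat\Lambda_n$, which is $\hat C_n^+$ for odd $n$ and $\hat C_n^-$ for even $n$. For $C=0$, (\ref{Chat}) and (\ref{GH}) give
\[
\hat C_n=-(1-Q_n)H-\sum_{i<n}\xi_i .
\]
The coefficient of the contact term between $\hat C_m^-$ and $\hat C_n^+$ is another telescopic sum,
\begin{equation}
\frac1\pi\sum_{i<m}\sum_{l<n}w_{il}=\frac{Q_{mn}-Q_n}{2\pi}.
\end{equation}
Let $m$ be even and $n$ odd. As $\epsilon\to0$, $Q_n$ tends to zero. So does $Q_{mn}$ if $m<n$, while $Q_{mn}=1$ if $m>n$. All the correlation functions of the $\hat\Lambda_n$ thus have finite limits. Up to contact terms, $\hat\Lambda_n$ becomes $-H$ for odd $n$ and vanishes for even $n$. This defines the quantum theory of \cite{MWY,DH} on any $M$.

\section{Gravitational anomaly}

\subsection{Sum over the levels}

Consider a smooth finite-dimensional family of metrics $g$, and let $\delta$ be the exterior derivative on its parameter space. On forms of any degree put $\alpha=*^{-1}\delta *$, so that $\delta(u,v)=(u,\alpha v)$. The operator $\alpha$ is algebraic and symmetric, and it anticommutes with $*$. We take the background $C$ to be closed and independent of $g$. We identify harmonic forms with their cohomology classes, so that $z$ is fixed, and work where $\vartheta(z)\ne0$.

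The metric enters (\ref{S}) only through the terms $G_n^2$. The stress tensor of level $n$, integrated against $\delta g$, is $\frac12\pi\kappa_n(G_n,\alpha G_n)$. It is gauge invariant. Like any composite operator it needs an ultraviolet regularization, for which we use the heat kernel. We define
\begin{equation}
T_n=\frac{\pi\kappa_n}{2}\left(e^{-t\Delta/2}G_n,\;\alpha\,e^{-t\Delta/2}G_n\right),\qquad
\Theta_t=-\sum_{n=0}^\infty\langle T_n\rangle ,
\label{Theta}
\end{equation}
the averages being those of the infinite tower (\ref{main}). In a theory without anomaly, the renormalized one-form $\Theta$ would be $\delta\log Z$. Our second result is the following.

{\em If (\ref{crit}) holds, the series (\ref{Theta}) converges and its sum does not depend on the couplings. As $t\to0$, and after subtraction of local covariant terms, $\operatorname{Re}\Theta_t$ tends to $\delta\log|Z|$, where}
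\begin{equation}
|Z|=|\vartheta(z)|\;\prod_{r=0}^{p}\left(\frac{\det h_r}{\det\Delta_r'}\right)^{(-1)^r/4}.
\label{modZ}
\end{equation}
{\em The imaginary part has a limit without subtraction, and this limit satisfies}
\begin{equation}
\delta\operatorname{Im}\Theta=-2\pi\int_M\frac{L}{8}.
\label{anom}
\end{equation}

Here $\det\Delta_r'$ is the zeta-regularized determinant of $\Delta$ on coexact $r$-forms, and $h_r$ is the Gram matrix of an integral basis of harmonic $r$-forms. The form $L$ is the part of degree $2p+4$ of the Hirzebruch form of $TM$, viewed as a bundle over the product of $M$ with the parameter space. Its connection is the Levi-Civita one along $M$ and $\delta+\frac12g^{-1}\delta g$ along the parameters.

We begin with the convergence. Since $\alpha$ reverses chirality, $(G_n,\alpha G_n)=(G_n^+,\alpha G_n^+)+(G_n^-,\alpha G_n^-)$. The fields $\xi_n$ of (\ref{GH}) therefore do not contribute to $\langle T_n\rangle$, which depends on $n$ only through the factor
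\begin{equation}
\kappa_nc_n^2=Q_n^2\,(1-q_n^2)=Q_n^2-Q_{n+1}^2 .
\end{equation}
By (\ref{crit}),
\begin{equation}
\sum_{n=0}^\infty\kappa_nc_n^2=1-\lim_{n\to\infty}Q_n^2=1 .
\label{sumrule}
\end{equation}
Thus $\Theta_t$ is the average of $-\frac\pi2(e^{-t\Delta/2}H,\alpha\, e^{-t\Delta/2}H)$. By the same sum rule, all the correlation functions of the total stress tensor at separated points are those of one chiral p-form.

The series (\ref{sumrule}) takes the place of the divergent one of \cite{DH}. For $\kappa_n=1$ it reads $1+0+0+\dots$. For the action (\ref{Seps}) it converges absolutely, and its sum is one for every $\epsilon$, although by (\ref{Qeps}) its $n$th term tends to $(-1)^n$ as $\epsilon\to0$. The order of the operations matters here. At finite $N$ the levels near the cut-off carry the opposite chirality, and the truncated theory has no anomaly. As with domain wall fermions, the infinite system is defined first and its stress tensor is summed afterwards.

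We now evaluate $\Theta_t$ from (\ref{Z}), with $y=0$. The non-harmonic part of $H$ has zero mean and covariance $\Pi_+P\,\Pi_-/\pi$, and $\Pi_-\alpha=\alpha\Pi_+$. The harmonic part is inserted by means of (\ref{insert}). This gives
\begin{equation}
\Theta_t=-\frac14\Tr\left(\alpha Pe^{-t\Delta}\right)-\frac i4\Tr\left(\alpha JPe^{-t\Delta}\right)+\Theta_{\rm flux},
\label{Thetat}
\end{equation}
where the traces are over $(p+1)$-forms and
\begin{equation}
\Theta_{\rm flux}=\frac{({\cal T}\vartheta)(z)}{\vartheta(z)},\qquad
{\cal T}=-\frac1{8\pi}\sum_{i,l}\hat\alpha_{il}\,\nabla_{e_i^-}\nabla_{e_l^-}.
\end{equation}
Here $\hat\alpha=P_0\alpha P_0$, and the $e_i$ are a real orthonormal basis of harmonic $(p+1)$-forms.

\subsection{Contribution of the fluxes}

The harmonic representative of a fixed class varies by an exact form. The variation of the metric on cohomology is therefore given by $\hat\alpha$. In an integral basis, and in each degree, $\hat\alpha=h_r^{-1}\delta h_r$.

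Varying (\ref{R}) at $\kappa=1$ and $j=0$ inserts $-\frac\pi2(G^+,\hat\alpha G^+)-\frac\pi2(G^-,\hat\alpha G^-)$. The first term amounts to acting with ${\cal T}$ on $z$, and the second gives the Hermitian conjugate kernel. In Dirac notation for the $L^2$ product on the torus, (\ref{fact}) reads $R=|\vartheta\rangle\langle\vartheta|$, and we get
\begin{equation}
\delta\big(|\vartheta\rangle\langle\vartheta|\big)=|{\cal T}\vartheta\rangle\langle\vartheta|+|\vartheta\rangle\langle{\cal T}\vartheta| .
\label{dR}
\end{equation}
The adjoint of $\nabla_{e_i^-}$ is $-\nabla_{e_i^+}$, which annihilates $\vartheta$. Hence $\langle\vartheta|{\cal T}\vartheta\rangle=0$. Choose the phase of $\vartheta$ locally as a smooth function of the metric and apply (\ref{dR}) to $\vartheta$. One finds ${\cal T}\vartheta=\delta\vartheta-\langle\vartheta|\delta\vartheta\rangle\vartheta$, that is,
\begin{equation}
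\Theta_{\rm flux}=\delta\log\vartheta(z)-\langle\vartheta|\delta\vartheta\rangle .
\label{flux}
\end{equation}
The last term is imaginary because $\vartheta$ has unit norm, so $\operatorname{Re}\Theta_{\rm flux}=\delta\log|\vartheta(z)|$.

The operators $\nabla_{e_i^\pm}$ obey the oscillator algebra $[-\nabla_{e_i^+},\nabla_{e_l^-}]=2\pi(e_i,\Pi_-e_l)$. For two variations $X$ and $Y$ of the metric, Wick's theorem gives
\[
\langle{\cal T}_X\vartheta|{\cal T}_Y\vartheta\rangle
=\frac{2(2\pi)^2}{(8\pi)^2}\tr\left(\hat\alpha_X\Pi_-\hat\alpha_Y\Pi_+\right)
=\frac18\tr\left(\Pi_+\hat\alpha_X\hat\alpha_Y\right).
\]
The exterior derivative of (\ref{flux}) is minus this expression, antisymmetrized in $X$ and $Y$, because the component of $\delta\vartheta$ along $\vartheta$ drops out. Thus
\begin{equation}
\delta\Theta_{\rm flux}=-\frac{i}{16}\tr\left(J\,\hat\alpha\wedge\hat\alpha\right).
\label{berry}
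\end{equation}

\subsection{The modulus}

Let $\Tr_r$ denote the trace over $r$-forms, and put
\[
x_r=\Tr_r\left(\alpha Pe^{-t\Delta}\right),\qquad
\ell_r=-\int_t^\infty\frac{du}{u}\,\Tr_r\left(P'e^{-u\Delta}\right).
\]
From $\delta d^\dagger=[d^\dagger,\alpha]$ one has $\delta(d^\dagger d)=d^\dagger\alpha d-\alpha d^\dagger d$. Differentiating $\ell_r$ and integrating over $u$, one obtains
\begin{equation}
\delta\ell_r=x_{r+1}-\Tr_r\left(\alpha P'e^{-t\Delta}\right)
=x_{r+1}+x_r+\delta\log\det h_r-\Tr_r\left(\alpha e^{-t\Delta}\right).
\end{equation}
We take the alternating sum over $0\le r\le p$. Since $x_0=0$ and $p$ is even, only $x_{p+1}$ survives among the $x_r$. By (\ref{Thetat}),
\begin{equation}
\operatorname{Re}\Theta_t=\delta\Big[\log|\vartheta(z)|+\frac14\sum_{r=0}^p(-1)^r(\log\det h_r-\ell_r)\Big]
-\frac14\sum_{r=0}^p(-1)^r\Tr_r\left(\alpha e^{-t\Delta}\right).
\end{equation}
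The small $t$ expansion of the last sum consists of local covariant terms. In the same limit $\ell_r$ differs from $\log\det\Delta_r'$ by local terms and by terms independent of the metric. This proves (\ref{modZ}).

The product in (\ref{modZ}) is the half-torsion factor found by other methods in \cite{Mon}. As a check, take $p=0$ and a flat torus with periods $1$ and $\tau$. Then $h_0=\tau_2$, $\det\Delta_0'=\tau_2^2|\eta(\tau)|^4$ and $|\vartheta(0)|=(2\tau_2)^{1/4}|\theta_\sigma(\tau)|$. So $|Z|$ is a constant times $|\theta_\sigma/\eta|$, the value for a chiral boson.

\subsection{The phase}

We use the local family index theorem for the signature operator $D=d+d^\dagger$. The grading is $\gamma=i^{r(r-1)+p+1}*$ on $r$-forms. It satisfies $\gamma d\gamma=-d^\dagger$ and equals $iJ$ in the middle degree. For our product family, the Bismut superconnection is $\sqrt u\,D+\delta+\frac12\alpha$. Let $\dot D=\delta D+\frac12[\alpha,D]$ be the covariant derivative of $D$ along a given variation, and define the one-form
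\begin{equation}
\chi_t=\frac12\int_t^\infty du\;\Tr\left(\gamma D\dot D\,e^{-u\Delta}\right).
\end{equation}
The kernel of $D$ is the cohomology of $M$, so it has constant dimension. The theorem then states, in degree two, that $\chi_t$ has a limit $\chi_0$ as $t\to0$ and that
\begin{equation}
\delta\chi_0=2\pi i\left[\int_M\prod_{i=1}^{p+1}\frac{\lambda_i}{\tanh(\lambda_i/2)}\right]_{(2)}+\tr\left(\gamma\,{\cal F}\right)
\label{bismut}
\end{equation}
(\cite{Bis}; \cite{BGV}, Theorems 10.23 and 10.32). Here $\pm\lambda_i$ are the Chern roots of the complexified tangent bundle, and ${\cal F}$ is the curvature of the connection induced on the kernel.

We compute the three terms. The part of degree $p+2$ in the $\lambda_i$ of the product is $2^{p+1}2^{-(p+2)}L=\frac12L$.

The connection on the kernel is $\delta+\frac12\hat\alpha$. Since $\hat\alpha=h_r^{-1}\delta h_r$, its curvature is ${\cal F}=-\frac14\hat\alpha\wedge\hat\alpha$. As $\gamma$ maps degree $r$ to degree $2p+2-r$, only the middle degree contributes to the trace. Comparison with (\ref{berry}) gives
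\begin{equation}
\tr(\gamma{\cal F})=-\frac i4\tr\left(J\,\hat\alpha\wedge\hat\alpha\right)=4\,\delta\Theta_{\rm flux}.
\label{ker}
\end{equation}

Finally, $\delta d^\dagger=[d^\dagger,\alpha]$ implies $\dot D=\frac12[\alpha,D']$, with $D'=d-d^\dagger$. The operator $D'$ commutes with $\gamma$ and anticommutes with $D$, and $D'D=dd^\dagger-d^\dagger d$. By cyclicity of the trace,
\[
\Tr\left(\gamma D\dot De^{-u\Delta}\right)=\Tr\left(\alpha\gamma\,(dd^\dagger-d^\dagger d)\,e^{-u\Delta}\right).
\]
Again only the middle degree contributes. We integrate over $u$ and use $JP'=PJ$ and $\alpha J=-J\alpha$ to get
\begin{equation}
\chi_t=\frac i2\Tr\left(\alpha J(P-P')e^{-t\Delta}\right)=i\Tr\left(\alpha JPe^{-t\Delta}\right).
\end{equation}

The second term of (\ref{Thetat}) is therefore $-\frac14\chi_t$, and it converges as $t\to0$. From (\ref{bismut}) and (\ref{ker}),
\begin{equation}
i\,\delta\operatorname{Im}\Theta=-\frac14\,\delta\chi_0+\delta\Theta_{\rm flux}=-\frac{i\pi}{4}\int_ML ,
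\end{equation}
which is (\ref{anom}). The sum over fluxes has cancelled the non-local term $\tr(\gamma{\cal F})$ exactly. Without that sum, the result would in general not be local when $M$ has middle cohomology.

The one-form $\Theta$ is built covariantly from the metric. Its failure to be closed is the gravitational anomaly in its covariant form \cite{BZ}, and (\ref{anom}) shows that the anomaly polynomial is $-L/8$. This is $-p_1/24$ for $p=0$ and $(p_1^2-7p_2)/360$ for $p=2$, in terms of the Pontryagin forms. It is the result of \cite{AGW} for one chiral p-form, and the value anticipated in \cite{DH}.

\section{Conclusions and prospects}

We have shown that the infinite tower of auxiliary fields defines a quantum theory of one chiral p-form, for every even $p$ and on every closed oriented Riemannian manifold. The divergent series of \cite{DH} arise at a singular point of a larger family of actions. On the part of the family described by (\ref{crit}), the path integral has a unique limit, and the physical field and its response to the metric are the same throughout. That part contains arbitrarily small covariant deformations of the original action. It also contains actions with positive kinetic terms, for which no integral has to be defined by analytic continuation.

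The proof of (\ref{main}) used only the algebraic relations between $J$ and $\omega$, the Hodge decomposition and the unimodularity of $\Gamma$. It therefore applies as well to a multiplet of p-forms with a unimodular charge lattice, if $J$ is taken to be the product of the Hodge star with a constant matrix such that $J^2=-1$ and $\omega(u,Jv)$ is a scalar product. With an antisymmetric pairing of the charges, this includes duality-symmetric fields of odd $p$.

We have treated the metric as a background. Since all the correlation functions converge, so does each order of perturbation theory in a polynomial interaction among finitely many of the smeared fields $e^{-t\Delta/2}G_n$. The removal of the ultraviolet cut-off in such a theory is a separate problem, which we have not studied. Nor have we considered global anomalies, or signs $\sigma$ that depend on torsion fluxes. These have been analysed by other means in \cite{Mon,HTY}, and it would be of interest to recover them from the holonomy of $\Theta$.

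\end{document}
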